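# Phase-Only Interference Nulling via Alternating Projection: Global Convergence at the Counting Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract**—A passive reconfigurable intelligent surface (RIS) can cancel interference by adjusting only the phases of its elements. Finding these phases is a non-convex problem. Jiang and Yu observed that, for $K$ users, alternating projection solves it from random initial phases once the number of elements slightly exceeds $2K(K-1)$, but they proved only local convergence. In this paper, we prove global convergence for cascaded Rayleigh channels. Suppose that $m$ links are to be nulled by $N$ elements, with $N-2m\ge N^{39/40}$. We show that, with high probability, every second-order critical point of the interference leakage is an exact null. Alternating projection then converges linearly to an exact null from almost every initial point, and the desired links do not vanish at the limit. We also give a deterministic method that runs in polynomial time from every initial point. Since nulling is almost surely impossible for $N<2m$, the threshold is sharp to first order. The results allow direct paths and partially connected networks.

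## I. Introduction

Interference is a main limit on the number of wireless links that can share a frequency band. A reconfigurable intelligent surface (RIS) offers an inexpensive remedy. Each of its elements re-radiates the incident signal with an adjustable phase, so that unwanted signals can be made to add destructively at the receivers. If all cross links of a $K$-user interference channel are cancelled in this way, the network attains $K$ degrees of freedom without symbol extensions. It is therefore important to know when such phases can be computed.

Mathematically, the task is to solve $m$ complex linear equations in $N$ unknowns of modulus one. Counting real equations and unknowns suggests that $N\approx 2m$ should suffice. However, least squares under unit-modulus constraints is NP-hard in general [1], and local methods might be trapped long before this count is reached.

A simple approach is to project alternately onto the linear constraints and the unit-modulus constraints. Jiang and Yu [2] proposed this algorithm for the $K$-user channel, where $m=K(K-1)$. In their simulations it converged linearly from random initial phases as soon as $N$ was slightly larger than $2K(K-1)$. Their convergence theorem, however, assumes that a solution exists and that the initial point is close to it. They left global convergence open.

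We resolve this question for Rayleigh fading. The main idea is to consider phase changes that leave all interference terms unchanged to first order. To second order, such a change shortens the contribution of each element that moves. We show that these changes can be concentrated on the elements whose contributions reinforce the residual interference, and hence that the residual can always be reduced. Our contributions are as follows.

- First, we prove that the leakage has no spurious local minima when $N-2m\ge N^{39/40}$. This holds simultaneously for all positive definite weightings of the links and all direct paths up to an explicit size. We treat the cascaded channel itself, without a Gaussian approximation.
- Next, we prove that the unmodified alternating projection algorithm converges linearly to an exact null from almost every initial point. The proof covers the points at which the projection is discontinuous.
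- Finally, we give a deterministic algorithm that comes within $\epsilon$ of an exact null in time polynomial in $N$ and $\log(1/\epsilon)$.

Related work falls into three groups.

(i) *Feasibility.* For line-of-sight channels, [2] proves feasibility with exponentially many elements. Necessary conditions, and approximate sufficient conditions from high-dimensional geometry, are derived in [3], [4]. These give no guarantee for an algorithm.

(ii) *Convergence of projection methods.* Convergence to stationary points and local rates are studied in [5]–[8]. These results do not show that a run from a random start reaches zero residual.

(iii) *Random non-convex problems.* Absence of spurious local minima is known for phase retrieval [9] and phase synchronization [10], both of which have a planted solution. Our problem has none. The use of negative curvature to solve underdetermined random systems is due to Montanari and Subag [11], who treat Gaussian polynomials on the sphere. Positive semidefinite matrices with a controlled diagonal and a prescribed null space, which we use as test matrices, are studied in [12]. Our dynamical argument follows the pattern of [13], [14], with an additional step for the discontinuities.

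Section II gives the system model and the problem formulation. Section III presents the results, and Section IV concludes the paper. The longer proofs are in the appendices.

*Notations:* We write $j=\sqrt{-1}$ and $\mathbb T^N=\{z\in\mathbb C^N:|z_n|=1\text{ for all }n\}$. The symbol $\circ$ denotes the entrywise product, and $(\cdot)^H$ the Hermitian transpose. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm. For a set $S$ of indices, $1_S$ is its indicator and $I_S=\operatorname{diag}(1_S)$. We identify $\mathbb C^m$ with $\mathbb R^{2m}$ when taking real derivatives. "With high probability" means with probability at least $1-N^{-10}$, for all $N$ above an absolute constant.

## II. System Model and Problem Formulation

### A. Phase-Only Nulling

Consider an RIS with $N$ elements and reflection vector $z\in\mathbb T^N$. Let $g_{ln}$ be the channel from transmitter $l$ to element $n$, and $h_{kn}$ the channel from element $n$ to receiver $k$. The gain of link $(k,l)$ is
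$$\sum_{n=1}^N h_{kn}g_{ln}z_n+b_{kl},$$
where $b_{kl}$ is the direct path.

Let $\mathcal L$ be a set of $m\ge1$ unwanted links. Links outside $\mathcal L$ are called desired. Let $A\in\mathbb C^{m\times N}$ have entries $h_{kn}g_{ln}$ for $(k,l)\in\mathcal L$, and denote its columns by $a_n$. Let $b\in\mathbb C^m$ collect the corresponding direct paths. An *exact null* is a solution of
$$Az+b=0,\qquad z\in\mathbb T^N. \tag{1}$$

We consider two channel models.

- *Model 1 (cascaded Rayleigh).* All $h_{kn}$ and $g_{ln}$ are independent $\mathcal{CN}(0,1)$ variables.
- *Model 2 (line-of-sight feed).* There is one transmitter, $g_{1n}=1$, and the $h_{kn}$ are independent $\mathcal{CN}(0,1)$ variables. Thus $A$ has independent Gaussian entries.

The direct paths are deterministic. Random direct paths that are independent of the other channels are covered by conditioning. Unequal path losses rescale the rows of (1), so we normalize them to one.

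### B. Alternating Projection

Let $\mathcal S=\{v\in\mathbb C^N:Av+b=0\}$. The orthogonal projection onto $\mathcal S$ is
$$v(z)=z-A^H(AA^H)^{-1}(Az+b).$$
The algorithm of [2] is
$$z_n^{(i+1)}=\frac{v_n(z^{(i)})}{|v_n(z^{(i)})|},\qquad n=1,\dots,N, \tag{2}$$
with an arbitrary phase if the denominator vanishes.

### C. Problem Formulation

Write $r(z)=Az+b$. For a positive definite matrix $M$, consider the weighted leakage problem
$$\text{(P1):}\qquad \min_{z\in\mathbb T^N}\ f_M(z)=\tfrac12\, r(z)^HM\,r(z).$$
The choice $M=I$ gives the total interference power. The choice $M=(AA^H)^{-1}$ gives $\frac12\operatorname{dist}(z,\mathcal S)^2$, which is the quantity decreased by (2). A point is *second-order critical* if, in phase coordinates, the gradient vanishes and the Hessian is positive semidefinite.

Set $\kappa=1-2m/N$. We use the following assumptions, where $c_0>0$ is the absolute constant of Theorem 1.

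- **(A1)** $\kappa\ge N^{-1/40}$. In Model 1, every terminal also lies on at most $\sqrt N$ links of $\mathcal L$.
- **(A2)** $\|b\|\le c_0\kappa^2N$.

The degree condition in (A1) holds for the fully connected $K$-user channel whenever $N>2m$.

## III. Global Convergence at the Counting Threshold

The Jacobian of $r$ with respect to the phases is the real-linear map
$$J(z):\mathbb R^N\to\mathbb C^m,\qquad J(z)y=jA(z\circ y).$$
We first record some generic properties, including the converse.

**Lemma 1.** *Suppose that every receiver lies on fewer than $N$ links of $\mathcal L$. For each fixed $b$, the following hold almost surely.*

1. *Any $m$ columns of $A$ are linearly independent. If $b\ne0$, then $b$ is not in the span of any $m-1$ columns.*
2. *$J(z)$ is onto at every exact null. The same holds after any one desired link is added to $\mathcal L$.*
3. *There is no exact null if $N<2m$, or if $N=2m$ and $b=0$.*

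*Proof:* See Appendix A. ∎

### A. Curvature Along the Null Space of the Jacobian

For $z\in\mathbb T^N$ and $\lambda\in\mathbb C^m$, define real vectors $d,e$ and a matrix $D$ by
$$\lambda^Ha_nz_n=d_n+je_n,\qquad D=\operatorname{diag}(d). \tag{3}$$
Thus $d_n>0$ means that element $n$ contributes constructively in the direction $\lambda$. Note that $\operatorname{Re}\lambda^HJ(z)y=-e^Ty$. Taking $\lambda=Mr(z)$ and differentiating $f_M(z\circ e^{jty})$ at $t=0$ gives
$$\nabla f_M=-e,\qquad y^T\nabla^2f_M\,y=(Jy)^HM(Jy)-y^TDy. \tag{4}$$
Moreover, since $\lambda^Hr\ge0$,
$$\sum_n d_n=\operatorname{Re}\lambda^H(r-b)\ge-\|\lambda\|\,\|b\|. \tag{5}$$

**Theorem 1.** *There are absolute constants $c_0,c_1,c_2\in(0,1)$ such that, under (A1), the following hold with high probability.*

1. *$\|Ax\|\le16N\|x\|_\infty$ for all $x\in\mathbb C^N$.*
2. *For all $z\in\mathbb T^N$ and all unit vectors $\lambda$ with*
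$$\|e\|_1\le c_1N/2,\qquad \sum_n d_n\ge-c_0\kappa^2N,$$
*there is a unit vector $y\in\ker J(z)$ with $y^TDy\ge c_2\kappa^2$.*

*Proof:* See Appendix B. ∎

Theorem 1 is not a consequence of dimension counting alone. The null space may have dimension only $\kappa N$, and $D$ may have a constant fraction of negative entries. The proof shows that the null space is evenly spread over the elements, uniformly in $z$. Uniformity is possible because the relevant deviations have probability far below $e^{-N\ln N}$.

### B. Absence of Spurious Local Minima

**Theorem 2.** *Under (A1), the following holds with high probability. For every $b$ satisfying (A2) and every positive definite $M$, each second-order critical point of (P1) is an exact null.*

*Proof:* Work on the event of Theorem 1. Let $z$ be a critical point with $r(z)\neq0$, and take $\lambda=Mr/\|Mr\|$. By (4), $e=0$. By (5) and (A2), $\sum_nd_n\ge-c_0\kappa^2N$. For the vector $y$ of Theorem 1, (4) gives
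$$y^T\nabla^2f_M\,y\le-c_2\kappa^2\|Mr\|<0.\qquad∎$$

In particular, an exact null exists, since (P1) has a global minimizer. For fixed $\kappa$, the size of the direct paths allowed by (A2) is optimal up to a constant factor. Indeed, part 1 of Theorem 1 excludes any exact null when $\|b\|>16N$.

### C. Convergence of Alternating Projection

**Theorem 3.** *Fix the direct paths, and assume (A1) and (A2). With high probability, the channel has the following property. For Lebesgue-almost every $z^{(0)}\in\mathbb T^N$, the iterates (2) converge to an exact null $z^\star$, and*
$$\|z^{(i)}-z^\star\|\le C\mu^i$$
*for some $C<\infty$ and $\mu<1$. Every desired link has nonzero gain at $z^\star$.*

*Proof:* See Appendix C. ∎

The constants $C$ and $\mu$ may depend on the channel and the initial point. No damping, restarting or special initialization is needed. Specializing to the network of [2] gives the following phase transition.

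**Corollary 1.** *Consider the fully connected $K$-user channel in Model 1, without direct paths.*

1. *If $K\le N\le2K(K-1)$, then almost surely no exact null exists.*
2. *If $K$ is large and $N\ge2K(K-1)+3K^{1.95}$, then with high probability (2), started from independent uniform phases, converges linearly to an exact null that achieves $K$ degrees of freedom.*

*Proof:* Part 1 follows from Lemma 1. For part 2, put $N_0=2K(K-1)+3K^{1.95}$. For large $K$ we have $N_0\le3K^2$, so $N_0^{39/40}\le3K^{1.95}$. Since $N-N^{39/40}$ increases for $N\geq1$, (A1) holds for all $N\ge N_0$. Theorem 3 then applies. ∎

### D. A Polynomial-Time Implementation

Theorem 3 does not bound the time that (2) spends near saddle points. Using the curvature directly removes this difficulty.

Set $B=17N$ and $\nu=c_2\kappa^2/2$. At a point $z$ with $r\neq0$, compute $d$ and $e$ for $\lambda=r/\|r\|$, and replace $z$ by $z\circ e^{jty}$ according to two cases.

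*Case 1: $\|e\|_1>c_1N/2$.* Take $y=e/\|e\|$ and $t=c_1\sqrt N\,\|r\|/(4B^2)$.

*Case 2: $\|e\|_1\le c_1N/2$.* Take a unit vector $y\in\ker J(z)$ with $y^TDy\ge\nu$, and $t=\nu\|r\|^{1/2}/B^{3/2}$.

Each step requires at most one null-space computation and one approximate leading eigenvector.

**Theorem 4.** *Under (A1), the following holds with high probability, for every $b$ satisfying (A2) and every initial point. The above iteration is well defined and converges to an exact null. For $0<\epsilon<1$, after $O(N^4\log(N/\epsilon))$ steps, both $\|r(z)\|$ and the distance to the limit are at most $\epsilon$.*

*Proof:* See Appendix D. ∎

Thus, in the real-arithmetic model, efficient computation and feasibility have the same threshold to first order.

## IV. Conclusions

This paper has established global convergence of alternating projection for phase-only interference nulling in Rayleigh fading, with $(2+o(1))$ elements per nulled link. In this regime the leakage has no spurious local minima, and exact nulls can be approximated in polynomial time. The constant $2$ cannot be reduced. The results are asymptotic, and we have not optimized the margin $N^{39/40}$. Rician fading, and a polynomial bound on the number of iterations of (2) itself, remain open.

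## Appendix A: Proof of Lemma 1

We start with two estimates that are also used in Appendix B. Fix a unit vector $\lambda$. Arrange its conjugated entries in a matrix $\Lambda$ indexed by receivers and transmitters, with zeros outside $\mathcal L$. Given $g=(g_{ln})_l$, the variable $\lambda^Ha_n$ is $\mathcal{CN}(0,\sigma^2)$, where $\sigma^2=\|\Lambda g\|^2$.

In Model 2, $\sigma=1$. In Model 1, $\sigma^2=\sum_ip_i|\zeta_i|^2$, where the $\zeta_i$ are $\mathcal{CN}(0,1)$ and the $p_i\ge0$ sum to one. In either case, Jensen's inequality gives $\mathbb E\sigma^{-2a}\le\Gamma(1-a)$ for $0<a<1$.

Given $g$, the density of $\operatorname{Re}\lambda^Ha_n$ is at most $(\pi\sigma^2)^{-1/2}$. Taking $a=1/2$ shows that
$$\operatorname{Re}\lambda^Ha_n\ \text{ has a density bounded by }1. \tag{6}$$
Also, for $t>0$,
$$\mathbb E\big[e^{-t|\lambda^Ha_n|}\mid g\big]\le\min\{1,2/(t\sigma)^2\}\le\big(2/(t\sigma)^2\big)^{3/4}.$$
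Taking $a=3/4$ gives
$$\mathbb E\,e^{-t|\lambda^Ha_n|}\le7t^{-3/2}. \tag{7}$$

By (6), a column almost surely avoids any fixed proper subspace. The columns are independent, so part 1 follows by adding them one at a time.

For part 2, let $G_k$ consist of the rows $(g_{ln})_n$ with $(k,l)\in\mathcal L$. These rows are almost surely independent, even after one link is added. Fix such values of the $g_{ln}$. The residual at receiver $k$ depends on $h_k=(h_{kn})_n$ through the surjective map $h_k\mapsto G_k\operatorname{diag}(z)h_k$. Hence $r$ is a submersion as a function of $(h,z)$. By the parametric transversality theorem [15], zero is a regular value of $z\mapsto r(z)$ for almost every $h$.

Part 3 follows from part 2. When $b=0$, we also use that the all-one vector lies in $\ker J(z)$ at every exact null. ∎

## Appendix B: Proof of Theorem 1

We use Gaussian concentration [16]: if $F$ is an $L$-Lipschitz real function of independent $\mathcal{CN}(0,1)$ variables, then
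$$\Pr\{F-\mathbb EF>t\}\le e^{-t^2/L^2}. \tag{8}$$
Terminals on no link of $\mathcal L$ are discarded, so there are at most $m$ transmitters and $m$ receivers. Throughout, $N$ is large, and
$$\delta=N^{-1/8},\qquad \eta=N^{-1/5},\qquad s_0=\lceil7\delta N\rceil.$$

**Lemma 2.** *There is an absolute constant $c_1\in(0,1)$ such that, with probability at least $1-N^{-11}$, the following hold. For $s\in\{s_0,N\}$,*
$$\|Ax\|\le10\sqrt{sN\ln(4eN/s)}\qquad\text{if }\|x\|_\infty\le1,\ \|x\|_1\le s. \tag{9}$$
*Moreover,*
$$\|A^H\lambda\|_1\ge c_1N\|\lambda\|\qquad\text{for all }\lambda. \tag{10}$$

*Proof:* Let $G=(g_{ln})$ and $\gamma_n=\sum_{(k,l)\in\mathcal L}|g_{ln}|^2$. We first show that, outside an event of probability $O(Ne^{-\sqrt N/2})$,
$$\|G\|\le3\sqrt N,\qquad\max_n\gamma_n\le2N. \tag{11}$$
This is immediate in Model 2.

For Model 1, a real standard Gaussian $p\times N$ matrix has norm at most $\sqrt N+\sqrt p+t$, except with probability $2e^{-t^2/2}$ [17]. Apply this to the real and imaginary parts of $\sqrt2\,G$, with $p\le N/2$ and $t=0.4\sqrt N$. This gives the first bound.

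For the second bound, let $\deg(l)\le\sqrt N$ be the number of unwanted links at transmitter $l$. Then
$$\mathbb E\,e^{\gamma_n/(2\sqrt N)}=\prod_l\Big(1-\frac{\deg(l)}{2\sqrt N}\Big)^{-1}\le e^{m/\sqrt N}.$$
Markov's inequality gives $\Pr\{\gamma_n>2N\}\le e^{-\sqrt N/2}$.

Condition on a matrix $G$ satisfying (11). Let $x$ have exactly $s$ nonzero entries, each in $\{\pm1\pm j\}$. Then $\mathbb E\|Ax\|^2=\sum_n|x_n|^2\gamma_n\le4sN$, and $\|Ax\|$ is a $5\sqrt N$-Lipschitz function of $h$. There are at most $(4eN/s)^s$ such vectors.

Apply (8) with $t^2=50sN\ln(4eN/s)$ and take a union bound. This proves the bound in (9) for all these vectors, except with probability $e^{-s}$. Their convex hull contains every $x$ considered in (9), so (9) follows.

For $s=N$, (9) gives $\|Ax\|\le16N\|x\|_\infty$. By duality, $\|A^H\lambda\|_1\le16N\|\lambda\|$.

We obtain (10) by a standard net argument. For a fixed unit $\lambda$ and $0<c<1$, (7) with $t=1/(2c)$ yields
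$$\Pr\{\|A^H\lambda\|_1\le2cN\}\le\big(7e(2c)^{3/2}\big)^N.$$
The unit sphere of $\mathbb C^m$ has a $(c/16)$-net with at most $(48/c)^{2m}\le(48/c)^N$ points. For a small absolute constant $c=c_1$, the union bound over this net is at most $e^{-N}$. Passing from the net to the sphere loses at most $c_1N$, which proves (10). ∎

Let $\Pi(z)$ be the orthogonal projector of $\mathbb R^N$ onto $\ker J(z)$.

**Lemma 3.** *There are deterministic numbers $\alpha\ge\kappa^2/2$ and $0\le\beta\le1/(N-1)$ with the following property. With probability at least $1-N^{-11}$, for all $z\in\mathbb T^N$ and all $S\subseteq\{1,\dots,N\}$,*
$$\big(\Pi(z)I_S\Pi(z)\big)_{nn}=\beta|S|+\alpha1_S(n)+\varepsilon_n, \tag{12}$$
*where $\|\varepsilon\|_\infty\le1$ and $\|\varepsilon\|_1\le7\delta N$.*

*Proof:* Regard $U=J(z)/\sqrt N$ as a real $2m\times N$ matrix, and put
$$R=\eta(\eta I+U^TU)^{-1}.$$
Then $0\preceq\Pi\preceq R\preceq I$. We prove the corresponding statement for $R$, and then replace $R$ by $\Pi$.

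*Step 1: Lipschitz bounds.* For two matrices $U,U'$,
$$R-R'=\eta^{-1}R\big[(U'-U)^TU'+U^T(U'-U)\big]R'.$$
Since $\|UR\|$ and $\|U'R'\|$ are at most $\sqrt\eta/2$, we get $\|R-R'\|_F\le\eta^{-1/2}\|U-U'\|_F$.

Consider the $4^N+1$ statistics
$$\operatorname{tr}R,\qquad\sum_n\chi_n(RI_SR)_{nn}\quad\big(\chi\in\{\pm1\}^N,\ S\subseteq\{1,\dots,N\}\big).$$
Each such statistic $\Phi$ changes by at most $2\sqrt N\|R-R'\|_F$. Therefore
$$|\Phi(A,z)-\Phi(A',z')|\le2\eta^{-1/2}\|A\operatorname{diag}(z)-A'\operatorname{diag}(z')\|_F. \tag{13}$$

*Step 2: Uniform concentration.* Project each Gaussian channel coefficient onto the disc of radius $\rho=\ln N$. Denote the resulting quantities by $\hat A$, $\hat R$ and $\hat\Phi$. Then
$$\Pr\{\hat A\ne A\}\le N^2e^{-\rho^2}.$$
The projection is 1-Lipschitz, and each Gaussian coefficient occurs in at most $\sqrt N$ entries of $A$. Hence $\hat A$ is Lipschitz in these coefficients, in Frobenius norm, with squared constant at most $2\rho^2\sqrt N$. By (8) and (13), for fixed $z$,
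$$\Pr\{|\hat\Phi-\mathbb E\hat\Phi|>\delta N/2\}\le2\exp\Big(-\frac{\delta^2\eta N^{3/2}}{32\rho^2}\Big)=2\exp\Big(-\frac{N^{21/20}}{32\ln^2N}\Big).$$

The matrix $\hat A\operatorname{diag}(z)$ has the same law as $\hat A$, because $z_n$ can be absorbed into the $h_{kn}$. Thus $\mathbb E\hat\Phi$ does not depend on $z$.

The torus has an $N^{-2}$-net in $\|\cdot\|_\infty$ with at most $(7N^2)^N$ points. Since $\|\hat A\|_F\le\rho^2N$, moving to the nearest net point changes $\hat\Phi$ by at most one. Take a union bound over the net and the statistics. We obtain an event $\mathcal G$, of probability at least $1-N^{-11}$, on which $\hat A=A$ and
$$|\Phi(A,z)-\mathbb E\hat\Phi|\le\delta N\qquad\text{for all }z\text{ and all }\Phi. \tag{14}$$

*Step 3: Expectations.* The columns of $\hat A$ are independent and identically distributed. Put $\beta=\mathbb E\hat R_{12}^2$ and $\alpha=\mathbb E\hat R_{11}^2-\beta$. By permutation symmetry,
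$$\mathbb E(\hat RI_S\hat R)_{nn}=\beta|S|+\alpha1_S(n)\in[0,1]. \tag{15}$$
From $\sum_k\hat R_{1k}^2\le1$ we get $\beta\le1/(N-1)$. From $\operatorname{tr}\hat R\ge N-2m$ we get $\mathbb E\hat R_{11}\ge\kappa$. Consequently
$$\alpha\ge\kappa^2-\frac1{N-1}\ge\frac{\kappa^2}2.$$
Choosing $\chi$ in (14) to match the signs of the deviations gives, on $\mathcal G$,
$$\sum_n\big|(RI_SR)_{nn}-\beta|S|-\alpha1_S(n)\big|\le\delta N. \tag{16}$$

*Step 4: Removing the regularization.* Let $\Omega=\eta I+UU^T$ and
$$T(z)=\operatorname{tr}R-(N-2m)=\eta\operatorname{tr}\Omega^{-1}.$$
We bound $T$ at one fixed $z$, using the unclipped channel and the leave-one-out identity of random matrix theory [18].

Let $u_n$ be the columns of $U$. Put $\Omega_n=\Omega-u_nu_n^T$ and $q_n=u_n^T\Omega_n^{-1}u_n$. Then $u_n^T\Omega^{-1}u_n=q_n/(1+q_n)$, and summing over $n$ gives
$$\sum_n\frac1{1+q_n}=N-2m+T\ge\kappa N.$$
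Hence $\mathbb E(1+q_1)^{-1}\ge\kappa$.

Condition on the columns other than the first, and put
$$\tau=N^{-1}\operatorname{tr}\Omega_1^{-1}\ge T/(\eta N).$$
Diagonalizing $\Omega_1$ gives $q_1=\sum_ip_i\tau X_i^2$, where the $p_i\ge0$ sum to one. By (6), each $X_i$ has conditional density at most one. Convexity of $x\mapsto1/(1+x)$ then gives
$$\mathbb E\big[(1+q_1)^{-1}\mid u_2,\dots,u_N\big]\le\int_{\mathbb R}\frac{dx}{1+\tau x^2}=\frac\pi{\sqrt\tau}.$$
It follows that
$$\kappa\le\mathbb E\min\big\{1,\pi\sqrt{\eta N/T}\big\}.$$
Thus, with probability at least $\kappa/2$,
$$T\le4\pi^2\eta N/\kappa^2\le4\pi^2N^{17/20}\le\delta N.$$
This event intersects $\mathcal G$, since $\kappa/2>N^{-11}$. Applying (14) at an outcome in the intersection shows that $\mathbb E\operatorname{tr}\hat R\le N-2m+2\delta N$. Applying (14) again gives $T(z)\le3\delta N$ for all $z$ on $\mathcal G$.

Now $R-\Pi\succeq0$ and $\operatorname{tr}(R-\Pi)\le T$. Therefore $RI_SR-\Pi I_S\Pi$ has nuclear norm at most $6\delta N$, which also bounds the $\ell_1$ norm of its diagonal. With (16), this gives $\|\varepsilon\|_1\le7\delta N$. Finally, both $(\Pi I_S\Pi)_{nn}$ and (15) lie in $[0,1]$, so $\|\varepsilon\|_\infty\le1$. ∎

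We now prove Theorem 1 on the events of Lemmas 2 and 3. Part 1 follows from (9). Set $c_0=c_1/128$ and $c_2=c_1/32$.

Let $z$ and $\lambda$ satisfy the hypotheses of part 2. By (3) and (10), $\|d\|_1\ge c_1N/2$. For $S=\{n:d_n>0\}$,
$$\sum_{n\in S}d_n=\tfrac12\Big(\|d\|_1+\sum_nd_n\Big)\ge c_1N/8.$$
Put $Y=\Pi I_S\Pi$. By (12),
$$\operatorname{tr}(DY)=\alpha\sum_{n\in S}d_n+\beta|S|\sum_nd_n+\operatorname{Re}\lambda^HA(z\circ\varepsilon).$$
The first term is at least $c_1\kappa^2N/16$. The second is at least $-2c_0\kappa^2N=-c_1\kappa^2N/64$. By (9) with $s=s_0$, the third is $O(N^{15/16}\sqrt{\ln N})$ in absolute value. This is $o(\kappa^2N)$, because $\kappa^2N\ge N^{19/20}$.

Hence $\operatorname{tr}(DY)\ge c_2\kappa^2N$. Since $Y\succeq0$ and $\operatorname{tr}Y\le N$, some unit eigenvector $y$ in the range of $Y$ satisfies $y^TDy\ge c_2\kappa^2$. That range lies in $\ker J(z)$. ∎

## Appendix C: Proof of Theorem 3

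Fix a channel satisfying the conclusions of Lemma 1 and Theorem 2. The rest of the proof is deterministic. Put
$$M=(AA^H)^{-1},\qquad f=f_M,\qquad Q=I-A^HMA.$$
Define $d$ and $e$ using $\lambda=Mr(z)$. Then
$$v(z)-v(z')=Q(z-z'),\qquad\bar z_nv_n(z)=1-d_n+je_n. \tag{17}$$
Define the real symmetric matrix
$$W(z)=\operatorname{Re}\big[\operatorname{diag}(\bar z)\,Q\operatorname{diag}(z)\big].$$
For real $y$ we have $y^TWy=\|Q(z\circ y)\|^2$. Hence $0\preceq W\preceq I$, and (4) becomes
$$\nabla^2f=I-D-W. \tag{18}$$

By part 1 of Lemma 1, every nonzero point of $\mathcal S$ has at least $m$ nonzero entries. Also, a vector in $\ker Q=\operatorname{range}(A^H)$ that has $m$ zero entries must be zero. Therefore,
$$v\in\mathcal S\setminus\{0\},\quad Qx=0,\quad x=0\text{ on }\operatorname{supp}(v)\quad\Longrightarrow\quad x=0. \tag{19}$$

*Step 1: Convergence to a critical point.* Suppose that $v(z^{(0)})\neq0$. For consecutive iterates $z,z'$, write $v=v(z)$. Since $z_n'\bar v_n=|v_n|$, the Pythagorean identity gives
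$$2f(z)-2f(z')=\sum_n|v_n||z_n-z_n'|^2+\|Q(z-z')\|^2. \tag{20}$$

On the compact set $\{f\le f(z^{(0)})\}$ we have $v(z)\neq0$. This is clear if $b\neq0$. If $b=0$, it follows from $2f=N-\|v\|^2$. By (19) and compactness, the quadratic form in (20) is uniformly positive definite on this set. In addition, (17) gives $|e_n|\le|v_n||z_n-z_n'|$. Thus there are constants $c,C>0$ with
$$f(z)-f(z')\ge c\|z-z'\|^2,\qquad\|\nabla f(z)\|\le C\|z-z'\|. \tag{21}$$

We now use the argument of [13]. Let $z^\star$ be a cluster point and put $F_i=f(z^{(i)})-f(z^\star)\ge0$. If some $F_i$ vanishes, the sequence is constant from then on. Otherwise we use Łojasiewicz's inequality for analytic functions. It states that, near $z^\star$,
$$|f-f(z^\star)|^{1-a}\le C'\|\nabla f\|$$
for some $a\in(0,1)$ and $C'<\infty$. While $z^{(i)}$ is in this neighborhood, concavity and (21) give
$$F_i^a-F_{i+1}^a\ge c'\|z^{(i+1)}-z^{(i)}\|$$
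for some $c'>0$. Starting sufficiently close to $z^\star$ and summing, we see that the sequence stays in the neighborhood and has finite length. Hence it converges to $z^\star$.

Passing to the limit in $z_n'\bar v_n=|v_n|$ shows that, at $z^\star$,
$$e=0,\qquad d_n\le1,\qquad v_n(z^\star)=(1-d_n)z_n^\star,\qquad v(z^\star)\ne0. \tag{22}$$

*Step 2: Preimages of null sets.* Let $\Psi$ be the map (2) on the open set $\mathcal O=\{z:v_n(z)\ne0\text{ for all }n\}$. In phase coordinates,
$$(D\Psi)_{nk}=\frac{\operatorname{Re}(\bar v_nQ_{nk}z_k)}{|v_n|^2}. \tag{23}$$
An exact null exists by Theorem 2. At such a point, $v=z$ and $D\Psi=W$.

This matrix is invertible. Indeed, $Wy=0$ implies $z\circ y=A^H\lambda'$ for some $\lambda'$. Since $y$ is real, $\operatorname{Re}\lambda'^HJy'=0$ for all real $y'$. As $J$ is onto, $\lambda'=0$, and so $y=0$.

Thus each $v_n$, and the determinant of the numerators in (23), is a nonzero trigonometric polynomial. Their zero sets have measure zero. Consequently $\Psi$ is a local diffeomorphism almost everywhere, and preimages of sets of measure zero have measure zero. In particular, almost every orbit stays in $\mathcal O$.

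*Step 3: Limits with nonzero residual are repelling.* Let $z^\star$ satisfy (22) with $r(z^\star)\ne0$. We claim that there is a ball $\mathcal U$ about $z^\star$ such that the points whose orbits stay in $\mathcal U\cap\mathcal O$ form a set of measure zero.

Use phase coordinates centered at $z^\star$. For two points of $\mathcal U\cap\mathcal O$ whose images lie in $\mathcal U$, let $\Delta$ be their difference and $\Delta^+$ the difference of their images. It suffices to find a splitting $\mathbb R^N=E\oplus F$ with $E\neq\{0\}$, a norm, and constants $\xi>0$ and $\mu_0>1$, such that
$$\|\Delta_F\|\le\xi\|\Delta_E\|\quad\Longrightarrow\quad\|\Delta_F^+\|\le\xi\|\Delta_E^+\|\ \text{ and }\ \|\Delta_E^+\|\ge\mu_0\|\Delta_E\|. \tag{24}$$
Indeed, (24) prevents two distinct orbits that stay in $\mathcal U\cap\mathcal O$ from starting on the same translate of $E$. Fubini's theorem then proves the claim.

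Below, $D$ and $W$ are evaluated at $z^\star$, and $o(1)$ tends to zero as $\mathcal U$ shrinks.

*Case 1: $d_n<1$ for all $n$.* The map $\Psi$ is smooth near $z^\star$ and fixes it. By (23), its derivative is $L=(I-D)^{-1}W$. This operator is self-adjoint and positive semidefinite for the inner product defined by $I-D$. By Theorem 2 and (18), its largest eigenvalue exceeds one.

Let $E$ be the corresponding eigenspace and $F$ its orthogonal complement for this inner product. The norm of $L$ on $F$ is strictly smaller than that eigenvalue. Since $\Delta^+=L\Delta+o(1)\|\Delta\|$, (24) holds with $\xi=1$.

*Case 2: $Z=\{n:d_n=1\}$ is nonempty.* Here $v(z^\star)$ vanishes exactly on $Z$, so (2) is discontinuous at $z^\star$. By (19), the principal submatrix $W_{ZZ}$ is positive definite. Let $\omega$ be its least eigenvalue. Take $E=\mathbb R^Z$, $F=\mathbb R^{Z^c}$ and $\xi=\omega/4$, with the Euclidean norm.

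For the two points $z,z'$, put $x=\bar z^\star\circ v(z)$ and $x'=\bar z^\star\circ v(z')$. By (17),
$$\operatorname{Im}(x-x')=W\Delta+o(1)\|\Delta\|,\qquad\|x-x'\|\le\|\Delta\|.$$
If $\|\Delta_F\|\le\xi\|\Delta_E\|$, then
$$\|\operatorname{Im}(x-x')_Z\|\ge\big(\tfrac34\omega-o(1)\big)\|\Delta_E\|. \tag{25}$$

For $n\in Z$, write $x_n=pe^{j\varphi}$ and $x_n'=p'e^{j\varphi'}$. The moduli $p,p'$ are $o(1)$ because $v_n(z^\star)=0$. The angles $\varphi,\varphi'$ are coordinates of the two images, so they are also $o(1)$, and $\varphi-\varphi'=\Delta_n^+$. Hence
$$|\operatorname{Im}(x_n-x_n')|\le p|\Delta_n^+|+|\sin\varphi'|\,|p-p'|\le o(1)\big(|\Delta_n^+|+|x_n-x_n'|\big).$$
Comparing with (25) shows that $\|\Delta_E^+\|/\|\Delta_E\|$ exceeds any prescribed constant once $\mathcal U$ is small enough. The coordinates of $\Psi$ outside $Z$ are smooth near $z^\star$, so $\|\Delta_F^+\|=O(\|\Delta_E\|)$. This proves (24).

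Countably many of the balls $\mathcal U$ cover all points that satisfy (22) with $r\ne0$. An orbit converging to such a point eventually stays in one of these balls. By Steps 1 and 2, almost every orbit therefore converges to an exact null.

*Step 4: Linear rate and desired links.* Let $z^\star$ be an exact null, and use phase coordinates $\theta$ centered there. Put $\varrho(\theta)=M^{1/2}r\in\mathbb R^{2m}$ and $V=D\varrho(0)$. By Lemma 1, $V$ is onto, so $\varrho$ is part of an analytic coordinate system.

The map $\Psi$ fixes the manifold $\{\varrho=0\}$ pointwise. Hence there are analytic matrix functions $X$ and $L$ near zero with
$$\Psi(\theta)-\theta=X(\theta)\varrho(\theta),\qquad\varrho(\Psi(\theta))=L(\theta)\varrho(\theta). \tag{26}$$
By (18), $D\Psi(0)=W=I-V^TV$. Differentiating the second identity in (26) gives $L(0)=I-VV^T$. Since $V$ is onto and $W\succeq0$, we have $\|L(0)\|<1$.

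Extend these functions holomorphically to a complex ball on which $X$ is bounded and $\|L\|\le\mu<1$. By (26), orbits starting in a smaller complex ball remain in the first one and converge uniformly, at rate $O(\mu^i)$. This proves linear convergence. It also shows that the limit map $\Psi^\infty$ is analytic near zero.

Let $\psi$ be the gain of a desired link. By part 2 of Lemma 1, its zeros on the manifold of exact nulls form a submanifold of codimension two, possibly empty. Since $\Psi^\infty$ fixes the exact nulls, the analytic function $\psi\circ\Psi^\infty$ is not identically zero on a real ball about zero. Its zero set there has measure zero.

Cover the exact nulls by countably many such balls and apply Step 2. For almost every initial point, no desired gain vanishes at the limit. ∎

## Appendix D: Proof of Theorem 4

Work on the event of Theorem 1. Then $\|Ax\|\le B\|x\|_\infty$, and $\|r\|\le B$ by (A2). By (5) and Theorem 1, the maximum of $y^TDy$ over unit vectors in $\ker J(z)$ is at least $2\nu$ in Case 2. The required vector can therefore be found in polynomial time.

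Let $r^+$ be the new residual. Since $\lambda=r/\|r\|$,
$$\|r^+\|^2=\|r\|^2+2\|r\|\operatorname{Re}\lambda^H(r^+-r)+\|r^+-r\|^2.$$

In Case 1, $2\|e\|\ge c_1\sqrt N$. Taylor's formula gives
$$\operatorname{Re}\lambda^H(r^+-r)\le-t\|e\|+Bt^2/2,\qquad\|r^+-r\|\le Bt.$$
Thus
$$\|r^+\|^2\le\|r\|^2-c_1\sqrt N\,t\|r\|+2B^2t^2=\Big(1-\frac{c_1^2N}{8B^2}\Big)\|r\|^2.$$

In Case 2, the first-order term vanishes because $Jy=0$. Hence
$$\operatorname{Re}\lambda^H(r^+-r)\le-\nu t^2/2+Bt^3/6,\qquad\|r^+-r\|\le Bt^2/2.$$
The chosen step satisfies $Bt\le\nu$ and $B^2t^2\le\nu\|r\|$. Therefore
$$\|r^+\|^2\le\|r\|^2-\Big(1-\frac13-\frac14\Big)\nu t^2\|r\|\le\Big(1-\frac{\nu^3}{3B^3}\Big)\|r\|^2.$$

By (A1), each step multiplies $\|r\|^2$ by at most $1-cN^{-4}$, for an absolute constant $c>0$. In both cases the step has length at most $t\le\|r\|^{1/2}$. Summing this geometric series proves convergence to an exact null and gives the stated iteration bound. ∎

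## References

[1] S. Zhang and Y. Huang, "Complex quadratic optimization and semidefinite programming," *SIAM J. Optim.*, vol. 16, 2006.

[2] T. Jiang and W. Yu, "Interference nulling using reconfigurable intelligent surface," *IEEE J. Sel. Areas Commun.*, vol. 40, 2022; arXiv:2112.13261.

[3] J. Wang, J. Sun, Z. Xiao, L. Liao, and Y. Liu, "Achieving interference-free degrees of freedom in cellular networks via RIS," arXiv:2410.06647.

[4] J. Wang, J. Sun, L. Liao, X. Liao, and Y. Liu, "Over-the-air interference nulling using passive RIS for two-way K-user interference channel," arXiv:2607.22259.

[5] J. Tranter, N. D. Sidiropoulos, X. Fu, and A. Swami, "Fast unit-modulus least squares with applications in beamforming," *IEEE Trans. Signal Process.*, vol. 65, 2017.

[6] T. Vu, R. Raich, and X. Fu, "On local linear convergence of projected gradient descent for unit-modulus least squares," arXiv:2206.10832.

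[7] D. Noll and A. Rondepierre, "On local convergence of the method of alternating projections," *Found. Comput. Math.*, vol. 16, 2016.

[8] D. Noll, "Alternating projections with applications to Gerchberg–Saxton error reduction," arXiv:2104.02161.

[9] J. Sun, Q. Qu, and J. Wright, "A geometric analysis of phase retrieval," *Found. Comput. Math.*, vol. 18, 2018.

[10] N. Boumal, "Nonconvex phase synchronization," *SIAM J. Optim.*, vol. 26, 2016.

[11] A. Montanari and E. Subag, "Solving systems of random equations via first and second-order optimization algorithms," arXiv:2306.13326; and "On Smale's 17th problem over the reals," arXiv:2405.01735.

[12] J. Saunderson, V. Chandrasekaran, P. A. Parrilo, and A. S. Willsky, "Diagonal and low-rank matrix decompositions, correlation matrices, and ellipsoid fitting," *SIAM J. Matrix Anal. Appl.*, vol. 33, 2012.

[13] P.-A. Absil, R. Mahony, and B. Andrews, "Convergence of the iterates of descent methods for analytic cost functions," *SIAM J. Optim.*, vol. 16, 2005.

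[14] J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan, and B. Recht, "First-order methods almost always avoid saddle points," arXiv:1710.07406.

[15] V. Guillemin and A. Pollack, *Differential Topology*. Prentice-Hall, 1974.

[16] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford Univ. Press, 2013.

[17] R. Vershynin, "Introduction to the non-asymptotic analysis of random matrices," arXiv:1011.3027.

[18] J. W. Silverstein and Z. D. Bai, "On the empirical distribution of eigenvalues of a class of large dimensional random matrices," *J. Multivariate Anal.*, vol. 54, 1995.
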